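# Moving and Standing Lamé Solutions of Arbitrary Order in Coupled Discrete Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known Lamé polynomial solutions of order two and higher in coupled discrete models are static, and they exist because the coupling between neighbouring sites vanishes on them. We construct solutions of every order $\ell$ on which this coupling is strictly positive. The main result is that the focusing Ablowitz–Ladik model with $\ell$ fields has *moving* elliptic solutions of order $\ell$ for every modulus $m$, every $0<\beta<K(m)/\ell$ and every carrier wave number $|k|<\pi/2$. We also obtain standing solutions for all signs of the nonlinearities, and show that their intensity profile cannot be produced by fewer than $\ell$ fields. The standing solutions carry over to the coupled saturated discrete nonlinear Schrödinger and $\phi^4$ models.

## 1. Introduction

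Khare and Saxena [1] found Lamé polynomial solutions of order one and two in several two-field lattice models, and asked whether $N$ fields support solutions of order $N$. They had conjectured this for continuum models [2]. With Apoorva Khare they later reached arbitrary order with two fields [3].

Beyond order one, the solutions of [1,3] satisfy the constraint $1+\mu_1|u_n|^2+\mu_2|v_n|^2=0$ or an analogue of it. The constraint removes the hopping term, so every sequence satisfying it is a solution. Such solutions do not move and have no small-amplitude limit. They exist neither in the focusing Ablowitz–Ladik (AL) model nor in the saturated discrete nonlinear Schrödinger (DNLS) model. The purpose of this paper is to answer the question without the constraint.

In the continuum, Lamé solutions of coupled nonlinear Schrödinger equations are known [4,5], and a Galilean boost makes them move. The lattice has no such symmetry. Moving elliptic waves of the scalar AL equation are treated in [6]. Recent work on the coupled AL model concerns solitons, breathers and rogue waves [7,8]. We know of no earlier moving elliptic solutions of order $\ell\ge2$ in this model.

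Several of our tools are due to others.

- The equation for real standing waves is the discrete Garnier system of Suris [9].
- The linear operator behind our standing waves is, up to a gauge, the difference Lamé operator of Krichever and Zabrodin [10].
- The time-dependent linear problem and its solution on curves with an involution belong to the Toda lattice with constraint of type B [11]. The pole dynamics of its elliptic solutions is derived in [12]. The theta functions involved are Prym theta functions [13].
- Writing a potential as a sum of squared wave functions is the method of [14].

The new step is the proof that there are real spectral curves on which the solution is both elliptic and rigidly moving, with the signs required by the focusing model.

Section 2 gives the model and the results. Section 3 constructs the spectral data and Sec. 4 the AL solutions. Section 5 treats the saturated DNLS and $\phi^4$ models, and Sec. 6 is a summary.

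## 2. The Model and the Results

The AL model with $N$ fields is
$$
i\dot u_{j,n}+c_n\,(u_{j,n+1}+u_{j,n-1})=0,\qquad c_n=1+\sum_{j=1}^N\mu_j|u_{j,n}|^2. \tag{1}
$$
For $N=2$ this is the model of [1], after a phase rotation of each field. Standing waves $u_{j,n}=e^{i\Lambda_jt}f_{j,n}$ obey
$$
c_n\,(f_{j,n+1}+f_{j,n-1})=\Lambda_jf_{j,n}. \tag{2}
$$
Only the signs of the $\mu_j$ matter, since the fields can be rescaled.

Fix $\ell\ge1$, $0<m<1$ and $0<\beta<K/\ell$, where $K=K(m)$ and $K'=K(1-m)$. Put
$$
M=\frac{\ell(\ell+1)}2,\quad \eta=\frac{\beta}{2K},\quad \kappa=\frac{K'}K,\quad b=\frac{\pi\eta}{\kappa},\quad \Delta_r(\xi)=1-m\,\mathrm{sn}^2(r\beta)\,\mathrm{sn}^2\xi .
$$

**Theorem 1 (moving solutions).** Let $N=\ell$ and all $\mu_j>0$. For every $|k|<\pi/2$, Eq. (1) has a solution
$$
u_{j,n}=e^{i(k_jn-\omega_jt)}\,\frac{F_j(\xi)}{\tau(\xi)},\qquad \xi=\beta(n-vt)+\xi_0, \tag{3}
$$
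with real $k_j,\omega_j,v$, entire $F_j$ and arbitrary real $\xi_0$. It has the following properties.

(a) The function $\tau$ is a theta function for the periods $2K,2iK'$. It is positive on the real axis and has $M$ zeros per cell. Each $|u_{j,n}|^2$ is an elliptic function of $\xi$, the $\ell$ fields are linearly independent, and
$$
c_n=C\,\frac{\tau(\xi+\beta)\,\tau(\xi-\beta)}{\tau(\xi)^2}\ge1 .
$$

(b) The velocity is nonzero for $k\neq0$, and
$$
\Big|\frac{v\,e^{2b\eta M}}{C}-2\sin k\Big|\le\varepsilon:=4\pi\eta M\sum_{j=1}^\ell\frac{\sinh jb}{jb}. \tag{4}
$$

(c) As $\beta\to0$ with $m$ and $k$ fixed, $C=1+O(\beta^2)$, $v\to2\sin k$, and
$$
c_n=C\Big[1+\frac{\ell(\ell+1)}2\,\beta^2\big(\mathrm{dn}^2\xi-\langle \mathrm{dn}^2\rangle\big)+o(\beta^2)\Big], \tag{5}
$$
where the angle brackets denote the mean over a period.

Equation (5) is the Lamé potential of order $\ell$. This is the sense in which the solutions have order $\ell$.

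**Theorem 2 (standing solutions).** Let $N=\ell$, and let the $\mu_j\neq0$ have arbitrary signs. For suitable $\Lambda_j>0$, Eq. (2) has a real solution
$$
f_{j,n}=\frac{\mathcal L_j(\xi)}{\Delta_{\ell-1}\Delta_{\ell-3}\cdots},\qquad
c_n=C_0\,\frac{\Delta_\ell\Delta_{\ell-2}\cdots}{\Delta_{\ell-1}\Delta_{\ell-3}\cdots},\qquad \xi=\beta n+\xi_0, \tag{6}
$$
with $C_0>0$ and arbitrary real $\xi_0$. The products run over positive indices. The $\mathcal L_j$ are linearly independent polynomials of degree at most $\ell$ in $\mathrm{sn}\,\xi,\mathrm{cn}\,\xi,\mathrm{dn}\,\xi$. After normalization, their limit points as $\beta\to0$ are Lamé polynomials of order $\ell$.

No bounded standing wave with fewer than $\ell$ fields has $c_n$ of the form (6).

## 3. The Spectral Domain

Consider the circular arcs
$$
S_j=\{e^{jb+i\theta}:\theta_j^-\le\theta\le\theta_j^+\},\qquad -\tfrac\pi2<\theta_j^-<\theta_j^+<\tfrac\pi2,\qquad j=1,\dots,\ell,
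$$
and their images $S_j^*$ under the mirror $\zeta\mapsto-\bar\zeta$. Let $D$ be $\{|\zeta|>1\}\cup\{\infty\}$ with these $2\ell$ slits removed. We call the arcs *symmetric* if $\theta_j^-=-\theta_j^+$ for all $j$.

For a mirror-invariant harmonic function $f$, write $[f]_j$ for its outward flux from $S_j$. This is half the flux from $S_j\cup S_j^*$, a definition we retain when the two arcs touch.

Let $h_j$ be harmonic in $D$, equal to $1$ on $S_j\cup S_j^*$ and to $0$ on the rest of the boundary. Let $W_1$ vanish on $\partial D$, with $W_1-\operatorname{Im}\zeta$ bounded and harmonic. Define
$$
U_j=\tfrac12h_j(\infty),\qquad V_j=\frac{[W_1]_j}{2\pi},\qquad B_{jr}=-\tfrac12[h_j]_r=\tfrac14\int_D\nabla h_j\cdot\nabla h_r .
$$
The matrix $B$ is symmetric and positive definite.

Put $\mathbf 1=(1,\dots,1)$, $d=(1,2,\dots,\ell)$ and $h=\sum_j jh_j$. The Green function of $D$ with pole at $\infty$ is $G=\log|\zeta|-bh$. Since $[G]_j=2\pi U_j$, we have
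$$
b\,Bd=\pi U. \tag{7}
$$
Finally set
$$
\lambda=\frac{\partial_rW_1(e^{ik})}{\partial_rG(e^{ik})},\qquad W=W_1-\lambda G,
$$
where $\partial_r$ is the radial derivative. Then $W$ vanishes on $\partial D$ and has a critical point at $e^{ik}$.

**Lemma 1.** The arcs can be chosen so that
$$
U=\eta\mathbf 1,\qquad V=\lambda U,\qquad\text{and hence}\qquad Bd=\kappa\mathbf 1. \tag{8}
$$
For $k=0$ they can be chosen symmetric, with $\lambda=0$.

*Proof.* The condition $V=\lambda U$ says that $[W]_j=0$ for all $j$. Write $L_j=\theta_j^+-\theta_j^-$ and consider the polytope
$$
-\tfrac\pi2\le\theta_j^-,\qquad \theta_j^+\le\tfrac\pi2,\qquad \delta\le L_j\le\pi-\delta .
$$
On it, $U$, $V$ and $\lambda$ are continuous. Indeed, Beurling's projection estimate makes the harmonic functions equicontinuous up to the boundary, and the maximum principle identifies their limits.

*Step 1. If $\theta_j^+=\pi/2$, then $[W]_j>0$.* Suppose $[W]_j\le0$. The normal derivative of $W$ cannot vanish identically on $S_j$, so it is negative at some point of $S_j$. Thus $W<0$ just off that point. Also $W>0$ in some sector with vertex at the critical point $e^{ik}$.

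By the maximum principle, every component of $\{W>0\}$ and of $\{W<0\}$ is unbounded. On a large semicircle $|\zeta|=R$, $\operatorname{Re}\zeta\ge0$, the function $W$ changes sign exactly once. Folding by the mirror, we obtain two paths in the half annulus $1\le|\zeta|\le R$, $\operatorname{Re}\zeta\ge0$:

- a path from $iR$ to $e^{ik}$, on which $W>0$ except at $e^{ik}$;
- a path from $-iR$ to $S_j$ and then along $S_j$ to $ie^{jb}$, on which $W\le0$ and $|\zeta|>1$.

These paths are disjoint, but their endpoints alternate on the boundary of the half annulus. This is impossible. In the same way, $\theta_j^-=-\pi/2$ implies $[W]_j<0$.

*Step 2. The degree argument.* Choose $\delta$ so small that $L_j\le2\delta$ implies $U_j<\eta$, and $L_j=\pi-\delta$ implies $\sum_rU_r>\ell\eta$. Both are possible by monotonicity of harmonic measure, because $2\ell\eta<1$.

For $0\le s\le1$ consider the map with the $2\ell$ components
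$$
s(U_j-\eta)+(1-s)(L_j-2\delta),\qquad s[W]_j+(1-s)(\theta_j^++\theta_j^-).
$$
At a zero, the first components give $L_j\ge2\delta$ and $U_j\le\eta$ for every $j$. This excludes the faces $L_j=\delta$ and $L_j=\pi-\delta$. By Step 1, the second components exclude the remaining faces.

At $s=0$ the map is an affine isomorphism with an interior zero. Its Brouwer degree is therefore $\pm1$ for all $s$, and there is an interior zero at $s=1$.

For symmetric arcs $W_1$ is odd under $\zeta\mapsto\bar\zeta$. So $V=0$, and $\lambda=0$ when $k=0$. In that case we apply the same argument to the first components alone. ∎

We shall use the following *range principle*. Suppose $T$ is harmonic, continuous up to the boundary, and has zero flux from every boundary component. Then every value of $T$ is a boundary value. Otherwise some regular level set $\{T=t\}$ would miss the boundary. The flux through it would be zero, although the normal derivative has one sign on it.

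**Lemma 2.** If (8) holds, then $L_j\le2\pi\eta M/j$ and $|\lambda-2\sin k|\le\varepsilon$. Moreover $\lambda\ne0$ for $k\ne0$.

*Proof.* Along a ray meeting $S_j$ or $S_j^*$, the function $h$ rises from $0$ to $j$ over the logarithmic distance $jb$. Hence
$$
\frac{2jL_j}{b}\le\int_D|\nabla h|^2=4\,d\cdot Bd=4\kappa M,
$$
which is the first claim.

With $\zeta=re^{i\theta}$, put
$$
T=(r-r^{-1})\sin\theta-\lambda\log r-W. \tag{9}
$$
This function is harmonic in $D$, vanishes on the unit circle and has zero fluxes. Its oscillation on $S_j$ is at most $2L_j\sinh jb$. By the range principle, $|T|\le\sum_j2L_j\sinh jb\le b\varepsilon$. Therefore $|T|\le\varepsilon\log r$ for $1<r<e^b$. Differentiating at $e^{ik}$ gives $|2\sin k-\lambda|\le\varepsilon$.

Suppose $\lambda=0$. Then $V=0$, so $W_1=\operatorname{Im}E$ for a single-valued function $E=\zeta+O(1)$ that is real on $\partial D$. It maps $D$ conformally onto the complement of $2\ell+1$ real segments.

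Complex conjugation of $E$ defines an anticonformal automorphism $J=\bar\zeta+O(1)$ of $D$ which preserves each boundary component. The range principle applied to $\log|J/\zeta|$ gives $J=\bar\zeta$. Thus $W_1$ has the sign of $\operatorname{Im}\zeta$. By Hopf's lemma, $\partial_rW_1(e^{ik})=0$ then forces $k=0$. ∎

## 4. Solutions of the Coupled AL Model

We use the Riemann–Roch theorem and the following theorem of Riemann [13,15]. Let a curve of genus $g$ have normalized Abel map $A$, theta function $\Theta$ and Riemann vector $\mathcal K$.

- Unless it vanishes identically, $\Theta(A(P)-Z)$ has $g$ zeros $P_j$, and $\sum A(P_j)+\mathcal K=Z$ modulo periods.
- For a divisor $\mathfrak a$ of degree $g-1$, the order of $\Theta$ at $A(\mathfrak a)+\mathcal K$ is $\dim L(\mathfrak a)$.

Until the end of Lemma 5 the arcs are arbitrary, and (8) is not assumed.

**The curve and its theta function**

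Let $\Gamma$ be the Schottky double of $D$, which has genus $2\ell$. The mirror followed by the exchange of the two halves is a holomorphic involution $\iota$. Its only fixed points are $Q_\pm=\pm i$.

The quotient $\Gamma_0=\Gamma/\iota$ has genus $\ell$ and is the double of $D\cap\{\operatorname{Re}\zeta>0\}$. Its real ovals are the $S_j$, with both sides counted, and an outer oval. The outer oval consists of the right unit semicircle and the imaginary axis $|\zeta|\ge1$, so it contains $Q_+$, $\infty$ and $Q_-$.

Define multivalued analytic functions by
$$
\operatorname{Re}A_j=\tfrac12h_j,\qquad \operatorname{Re}\Omega=W_1,\qquad \chi=-i\zeta\,e^{-2b\,d\cdot A},\qquad A(Q_+)=0,\quad\Omega(Q_+)=0 .
$$
Note that $|\chi|=e^G$. All three functions extend to $\Gamma$ by reflection, and $\iota$ sends $(A,\Omega,\chi)$ to $(-A,-\Omega,1/\chi)$. They are real along the imaginary axis, and on that branch
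$$
A(\infty)=U,\qquad \frac\Omega\chi(\infty)=e^\gamma,\quad \gamma=2b\,d\cdot U,\qquad (A,\Omega,\chi)(Q_\pm)=(0,0,\pm1).
$$
The only poles of $\Omega$ are simple ones at $\infty$ and $\iota\infty$. The function $\chi$ has only a simple pole at $\infty$ and a simple zero at $\iota\infty$.

Let $e_j$ be the unit vectors. A canonical homology basis of $\Gamma$ has one pair of cycles for each of the $2\ell$ slits.

- The first cycle runs from the unit circle to $S_j$ or $S_j^*$ and returns on the other half. It adds $e_j$ to $A$ and leaves $\Omega$ and $\chi$ unchanged.
- The second cycle encircles the slit counterclockwise. By (7), it acts as
$$
A\to A-iBe_j,\qquad \Omega\to\Omega+2\pi iV_j,\qquad \chi\to e^{2\pi iU_j}\chi. \tag{10}
$$

Set
$$
\Theta(Z)=\sum_{\nu\in\mathbb Z^\ell}e^{-\pi\nu\cdot B\nu+2\pi i\nu\cdot Z},\qquad\text{so that}\qquad \Theta(Z+iB\nu)=e^{\pi\nu\cdot B\nu-2\pi i\nu\cdot Z}\,\Theta(Z). \tag{11}
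$$
Poisson summation shows that $\Theta>0$ on $\mathbb R^\ell$.

If $\Theta(Z)\neq0$, then $\Theta(Z-A(P))$ has $2\ell$ zeros on $\Gamma$. This follows by integrating its logarithmic differential around the cut surface, where each pair of cycles contributes one.

Consider the products
$$
s_Z(P)=\Theta(Z+A(P))\,\Theta(Z-A(P)).
$$
Their multipliers do not depend on $Z$, and $s_Z/s_0$ is a function on $\Gamma_0$. The zeros of $\Theta(A)$ are $\iota$-invariant and avoid $Q_\pm$, so they come from a divisor $\mathfrak d$ of degree $\ell$ on $\Gamma_0$. Thus $s_Z$ lies in $\mathcal S=s_0\,L(2\mathfrak d)$. This space has dimension $\ell+1$, and each nonzero element has $2\ell$ zeros on $\Gamma_0$.

**Lemma 3.** The $s_Z$ span $\mathcal S$. There is a differential $\varpi$ on $\Gamma$ such that $\varpi/s_0$ has no zeros and has only simple poles, at $Q_\pm$.

*Proof.* The zeros of $s_Z$ determine those of $\Theta(Z-A)$ up to finitely many choices. Suppose $\Theta(Z-A)/\Theta(Z'-A)$ has no zeros or poles. Then its logarithm is an integral of the first kind whose periods on the first cycles lie in $2\pi i\mathbb Z$. Its other periods fix $Z-Z'$ modulo $\mathbb Z^\ell$, so there are only countably many possibilities.

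Hence, near $Z=0$, the holomorphic map $Z\mapsto[s_Z]\in\mathbb P(\mathcal S)=\mathbb P^\ell$ has countable fibres. Its image cannot lie in a hyperplane, which proves the first claim.

Since $s_Z(Q_+)=s_Z(Q_-)$, we get $s(Q_+)=s(Q_-)$ for every $s\in\mathcal S$. So $2\mathfrak d-Q_+-Q_-$ has degree $2\ell-2$ and $\ell$ independent sections, and is therefore canonical. Take for $\varpi$ the pullback of the differential with this divisor. ∎

**The linear equation**

For real $Z$ and $t$, put $Z_n=Z+nU+tV$ and
$$
\varphi_n(t,P)=\frac{\Theta(Z_n-A(P))}{\Theta(Z_n)}\,\chi(P)^n\,e^{t\Omega(P)},\qquad c_n^0=\frac{\Theta(Z_{n+1})\Theta(Z_{n-1})}{\Theta(Z_n)^2}. \tag{12}
$$
By (10) and (11), the multipliers of $\varphi_n$ do not depend on $n$ or $t$.

**Lemma 4.** We have $\partial_t\varphi_n=e^\gamma c_n^0(\varphi_{n+1}-\varphi_{n-1})$. For finitely many distinct points $P\ne\infty,\iota\infty$, the sequences $n\mapsto\varphi_n(t,P)$ are linearly independent.

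*Proof.* Write the difference of the two sides as $Y\chi^ne^{t\Omega}$. The definition of $c_n^0$ cancels the poles of $Y$ at $\infty$ and $\iota\infty$, so $Y$ is holomorphic. Since $\varphi_n(t,Q_\pm)=(\pm1)^n$, we also have $Y(Q_\pm)=0$.

Suppose $Y\not\equiv0$, and let $q-1\ge0$ be its order at $\infty$. The differential
$$
Y\chi^ne^{t\Omega}\,\varphi_{n-q}(t,\iota P)\,\frac{\varpi}{s_0}=Y\chi^q\,\frac{\Theta(Z_{n-q}+A)}{\Theta(Z_{n-q})}\,\frac{\varpi}{s_0}
$$
is single valued. It has exactly one pole, which is a simple pole at $\infty$. This contradicts the residue theorem.

For the second claim, the $2q+1$ functions $\varphi_n/\varphi_0$ with $|n|\le q$ have distinct orders at $\infty$. Their poles are bounded by a divisor of degree $2\ell+2q$. For large $q$, Riemann–Roch shows that they form a basis of the corresponding space of sections. It also shows that these sections take arbitrary values at the given points. ∎

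**Symmetric arcs**

For symmetric arcs $V=0$. The odd function $E=i\Omega$ maps $D$ onto the complement of $2\ell+1$ real segments. In the variable $z=E^2$ they become the bands
$$
[0,z_0^+],\quad[z_1^-,z_1^+],\quad\dots,\quad[z_\ell^-,z_\ell^+].
$$
The points $z_j^\mp$ are the midpoints of the inner and outer sides of $S_j$.

The $h_j$ are even, so they descend to the $z$-plane. Therefore $A$ is the normalized Abel map of the genus $\ell$ hyperelliptic curve $X$ branched at the band edges. Its base point $O$ is $z=0$, its period matrix is $iB$, and $A(\infty_\pm)=\pm U$.

By symmetry, $\operatorname{Im}A$ is constant in each gap, and passing a slit contributes half a period. With $e_0=0$, this gives
$$
A(z_j^-)=\tfrac12e_j-\tfrac i2B(e_j+\dots+e_\ell),\qquad A(z_j^+)=\tfrac12e_j-\tfrac i2B(e_{j+1}+\dots+e_\ell). \tag{13}
$$
The first of these half periods is odd. Hence the $\ell$ zeros of $\Theta(A)$ on $X$ are the $z_j^-$. It follows that, modulo periods,
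$$
\mathcal K=\tfrac12(\mathbf 1+iBd),\qquad\text{and that}\qquad \frac{s_Z}{s_0}=\frac{p_Z(z)}{\prod_j(z-z_j^-)}, \tag{14}
$$
where $p_Z$ is a polynomial of degree at most $\ell$.

Choose points $0<z_1<\dots<z_\ell$ in the bands, different from the $z_j^-$. Apply the residue theorem to $p_Z(z)/\big(z\prod_j(z-z_j)\big)$. With $\rho=s_Z/s_0$, the result is
$$
\rho(\infty)=\rho(0)\prod_j\frac{z_j^-}{z_j}+\sum_j\rho(z_j)\,\frac{\prod_r(z_j-z_r^-)}{z_j\prod_{r\ne j}(z_j-z_r)}. \tag{15}
$$
The coefficient of $\rho(z_j)$ is positive if $z_j$ lies in band $j$, and negative if it lies in band $j-1$.

**The nonlinear equation**

Return to arbitrary arcs. On $S_j$ we have $A\in\frac12e_j+i\mathbb R^\ell$, and on the unit circle $A\in i\mathbb R^\ell$. At any such point $R$,
$$
|\varphi_n(t,R)|^2=s_{Z_n}(R)/\Theta(Z_n)^2. \tag{16}
$$

**Lemma 5.** Let $R_j$ be the midpoint of the outer side of $S_j$. There are positive constants $a_0,\dots,a_\ell$ such that, for all $Z$,
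$$
\Theta(Z+U)\,\Theta(Z-U)=a_0\,\Theta(Z)^2+\sum_{j=1}^\ell a_j\,s_Z(R_j). \tag{17}
$$

*Proof.* The $s_Z$ with real $Z$ span a real form of $\mathcal S$, of dimension $\ell+1$. A nonzero element $s$ of it has an even number of zeros on each oval, counted with multiplicity. This is because $s/s_0$ is real there and $s_0$ has zeros of even order.

Such an $s$ cannot vanish at $\ell+1$ of the $\ell+2$ points $\infty,Q_+,R_1,\dots,R_\ell$. If it vanished at all the $R_j$ and at one more point, it would have more than $2\ell$ zeros. If it vanished at $\ell-1$ of the $R_j$, at $\infty$ and at $Q_+$, it would also vanish at $Q_-$. That again gives more than $2\ell$ zeros.

So the $\ell+2$ evaluations satisfy a unique linear relation, and all its coefficients are real and nonzero. This relation is (17).

The coefficients depend continuously on the arcs, and the set of admissible arcs is connected. Their signs are therefore those found for symmetric arcs. There they are positive, by (15) with $z_j=z_j^+$. ∎

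Put $C=1/a_0$ and $\sigma=Ce^{-\gamma}$, and define
$$
u_{j,n}(t)=\sqrt{\frac{a_j}{a_0\mu_j}}\;\,i^n\,\varphi_n(-\sigma t,R_j). \tag{18}
$$
By (16) and (17), $1+\sum_j\mu_j|u_{j,n}|^2=Cc_n^0$. Lemma 4 then shows that (18) solves Eq. (1), with linearly independent fields.

**Moving solutions: proof of Theorem 1(a) and (b)**

Take the arcs of Lemma 1 and $Z=(\frac12+\frac{\xi_0}{2K})\mathbf 1$. Since $V=\lambda U=\lambda\eta\mathbf 1$, the solution (18) has the form (3), with
$$
\tau(\xi)=\Theta\big((\tfrac12+\tfrac{\xi}{2K})\mathbf 1\big),\qquad F_j(\xi)\propto\Theta\big((\tfrac12+\tfrac{\xi}{2K})\mathbf 1-A(R_j)\big),
$$
$$
e^{ik_j}=i\chi(R_j),\qquad \omega_j=\sigma\operatorname{Im}\Omega(R_j),\qquad v=\lambda\sigma .
$$
The shifts $\xi\to\xi+2K$ and $\xi\to\xi+2iK'$ add $\mathbf 1$ and $i\kappa\mathbf 1=iBd$ to the argument of $\Theta$. By (11), $\tau$ is a theta function with $d\cdot\mathbf 1=M$ zeros per cell, and (16) is elliptic in $\xi$. This proves (a).

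Part (b) is Lemma 2, since $\gamma=2b\eta M$. ∎

**Standing solutions: proof of Theorem 2**

Take the symmetric arcs of Lemma 1. Suppose $\mu_j<0$ exactly for $j\le N_-$. Choose $z_j=z_{j-1}^+$ for $j\le N_-$ and $z_j=z_j^+$ otherwise, and let $R_j$ be the corresponding boundary points with $E(R_j)>0$.

Equation (15) gives (17) with $a_0>0$ and $a_j\mu_j>0$. So (18) is a standing wave with $\Lambda_j=\sigma\sqrt{z_j}$. It remains to put it in the form (6).

By (8) and (14), the point $\xi=iK'+r\beta$ corresponds to the argument $\mathcal K+rU$. For $|r|\le\ell-1$, apply Riemann's theorem to the divisor $|r|\infty_\pm+(\ell-1-|r|)O$. The powers of $1/z$ show that $\tau$ vanishes at this point to order at least
$$
o_r=\big\lfloor(\ell+1-|r|)/2\big\rfloor .
$$
These orders add up to $M$, so there are no other zeros. Let $\vartheta$ be Jacobi's theta function with zeros at $iK'$ modulo periods. Using positivity on the real axis, we obtain
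$$
\tau(\xi)=\mathrm{const}\cdot\prod_{|r|\le\ell-1}\vartheta(\xi+r\beta)^{o_r}. \tag{19}
$$
Since $\vartheta(\xi+r\beta)\vartheta(\xi-r\beta)/\vartheta(\xi)^2$ is a positive multiple of $\Delta_r$, this gives the expression for $c_n$ in (6).

By (13), $A(R_j)=\frac12e_q-\frac i2B\nu$, where $q$ is the band index and $\nu$ is an integer vector. By (7), $i\chi(R_j)=e^{i\pi\nu\cdot U}$. Up to a constant factor, $f_{j,n}$ is therefore a theta function with half-integer characteristics divided by $\Theta(Z_n)$. Such a quotient is real for real $\xi$, and changes at most its sign under the shifts by $2K$ and $2iK'$.

For $|r|\le\ell-2$, the divisor $R_j+|r|\infty_\pm+(\ell-2-|r|)O$ shows that the numerator vanishes at $iK'+r\beta$ to order at least $o_{|r|+1}$. So $f_j$ has at most simple poles, and only at those $iK'+r\beta$ with $|r|\le\ell-1$ and $\ell-r$ odd.

Multiplying $f_j$ by $\Delta_{\ell-1}\Delta_{\ell-3}\cdots$ leaves only a pole at $iK'$, of order at most $\ell$. The product is thus a polynomial $\mathcal L_j$ of degree at most $\ell$ in sn, cn and dn.

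Next, $\sum_{r=1}^\ell(-1)^{\ell-r}r^2=M$, so $c_n/C_0=1-Mm\beta^2\mathrm{sn}^2\xi+O(\beta^4)$. The $\mathcal L_j$ lie in a fixed finite-dimensional space. Expanding (2) shows that every normalized limit point satisfies
$$
\mathcal L''-\ell(\ell+1)\,m\,\mathrm{sn}^2\xi\,\mathcal L=\mathrm{const}\cdot\mathcal L ,
$$
so it is a Lamé polynomial of order $\ell$.

Finally, suppose a bounded solution of (2) with $N$ fields has $c_n=C'c_n^0$. Define
$$
\Phi_n=1+\sum_j\frac{\mu_j\,y\,|f_{j,n}|^2}{y-\Lambda_j^2},\qquad \Psi_n=\frac y2+\sum_j\frac{\mu_j\,y\,\Lambda_j\operatorname{Re}(f_{j,n}\bar f_{j,n+1})}{y-\Lambda_j^2}.
$$
Equation (2) gives
$$
\Psi_n+\Psi_{n-1}=y\Phi_n/c_n,\qquad \Psi_n-\Psi_{n-1}=c_n(\Phi_{n+1}-\Phi_{n-1}).
$$
This linear system has a three-dimensional solution space. It is solved by products of two solutions of (2) with $\Lambda^2=y$.

With $y=(C'e^{-\gamma})^2z$, two such solutions are $g_n=i^n\varphi_n(0,P)$ and $\tilde g_n=i^{-n}\varphi_n(0,\iota P)$. For large $z$, the squares $g_n^2$ and $\tilde g_n^2$ grow exponentially in opposite directions. So the bounded sequence $\Phi_n$ is a multiple of $g_n\tilde g_n$. By (14),
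$$
\Phi_n\prod_{j=1}^N(y-\Lambda_j^2)=\mathcal R(z)\,p_{Z_n}(z)/\Theta(Z_n)^2,
$$
where $\mathcal R$ is a nonzero rational function independent of $n$.

The polynomials $p_{Z_n}$ have degree exactly $\ell$ and do not vanish at $z=0$. They have no common zero elsewhere either. Indeed, $g$ and $\tilde g$ are nonzero sequences by Lemma 4. By (2) with $\Lambda\ne0$, each vanishes at most once on any three consecutive sites.

Hence $\mathcal R$ has no finite pole, and comparing degrees gives $N\ge\ell$. ∎

**The continuum limit: proof of Theorem 1(c)**

We show that $B$ has a limit as $\beta\to0$ which does not depend on $k$.

*Rescaling.* We have $\varepsilon=O(b)$. On $S_j$, Eq. (9) gives $|2\sinh(jb)\sin\theta-\lambda jb|\le b\varepsilon$. Together with Lemma 2 this yields $\theta=k+O(b)$ on $S_j$.

Put $w=(\log\zeta-ik)/b$. Along a subsequence, the arcs converge to bounded segments on the lines $\operatorname{Re}w=j$. No segment is a point, because $h$ is bounded and $[h]_j=-2\kappa$. Let $D'$ be the right half plane minus these segments.

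The $h_j$ converge to the harmonic measures of the segments in $D'$. So $B$ converges to a positive definite matrix $B'$.

*The segments are centred on one horizontal line.* By (9) and the bound $|T|\le b\varepsilon$, a subsequence of $W/(b^2\cos k)$ converges to a harmonic function with zero fluxes that vanishes on $\partial D'$. This limit is $\operatorname{Im}f$, where $f=w^2+O(w)$ is single valued and real on $\partial D'$. Thus $f$ has degree two on the double of $D'$.

Composing the sheet interchange of $f$ with the reflection of the double gives an anticonformal automorphism $J=\bar w+O(1)$ of $D'$. The range principle gives $\operatorname{Re}J=\operatorname{Re}w$. So $J$ is the reflection in a horizontal line, as claimed.

*Their lengths are determined.* The function $\operatorname{Re}w-h$ has flux $2\kappa$ from each segment. Green's formula then gives $xh_j(x)\to2\kappa/\pi$ as $x\to+\infty$.

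Compare two centred configurations with this property. Let $I$ be the set of $j$ for which the first has the longer segment, and suppose $I$ is nonempty. By the maximum principle, $\sum_{j\in I}h_j$ is strictly larger for the first configuration. Hopf's lemma at infinity then contradicts the common value of the limits. Exchanging the two configurations shows that they coincide.

*The profile.* It follows that $B\to B'$ for every $k$, with the same $B'$. So $\tau$ has the same limit as for $k=0$, which by (19) is a positive multiple of $\vartheta^M$. Since $(\log\vartheta)''=\mathrm{dn}^2-\langle\mathrm{dn}^2\rangle$, this proves (5).

*The constant $C$.* Each $h_j$ is bounded by a multiple of the harmonic measure, in $|\zeta|>1$, of two arcs of the unit circle of length $O(b)$ around $e^{ik}$ and its mirror image. Hence the flux of $h_j$ through the unit circle between $e^{i(k+by)}$ and $i$ is $O(1/y)$, uniformly in $b$. So $A$ converges to the Abel map of the double of $D'$, based at the Weierstrass point $w=\infty$.

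On this curve, $s_Z$ is a fixed factor times a polynomial of degree at most $\ell$ in $f$. By Jacobi inversion its zeros can be prescribed. Since $f$ takes distinct values at $\infty,R_1,\dots,R_\ell$, the $\ell+1$ functions of $Z$ on the right of (17) remain independent in the limit.

The left side of (17) is $\Theta(Z)^2+O(\beta^2)$. Hence $a_0=1+O(\beta^2)$ and $C=1+O(\beta^2)$. Then (4) gives $v\to2\sin k$. ∎

## 5. Solutions of the Coupled Saturated DNLS and $\phi^4$ Models

**Coupled saturated DNLS model**

The equations of [1], written for $N$ fields, are
$$
i\dot u_{j,n}+u_{j,n+1}+u_{j,n-1}-\Big(2-\frac{\nu_j}{\mu_j}\Big)u_{j,n}-\frac{\nu_1\mu_j}{\mu_1^2}\,\frac{u_{j,n}}{c_n}=0 .
$$
The ansatz $u_{j,n}=e^{-i(2-\nu_j/\mu_j)t}f_{j,n}$ reduces them to (2) with $\Lambda_j=\nu_1\mu_j/\mu_1^2$. The sign of any $\Lambda_j$ can be reversed by $f_{j,n}\to(-1)^nf_{j,n}$. So Theorem 2 gives solutions of every order, provided the couplings satisfy this relation.

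Moving the $z_j$ inside their bands gives complex standing waves with the same profile $c_n/C_0$. By (15), $\Lambda_j\propto\sqrt{z_j}\prod_rz_r$. These waves therefore exist on an open set of couplings for each $m$ and $\beta$.

Two solutions of order two for the two-field model can be checked directly. Let $\mu_1,\mu_2>0$ and $0<\beta<K/2$.

(i) The first is
$$
f_1=\sqrt{\frac{C_0-1}{\mu_1}}\;\frac{\mathrm{cn}\,\xi\,\mathrm{dn}\,\xi}{\Delta_1},\qquad f_2=\sqrt{\frac{C_0-1}{\mu_2}}\;\frac{\mathrm{dn}\,\beta\;\mathrm{sn}\,\xi\,\mathrm{dn}\,\xi}{\Delta_1},
$$
provided
$$
C_0=\frac{\mathrm{cn}^2\beta}{\mathrm{cn}^22\beta},\qquad \frac{\nu_1}{\mu_1}=C_0\frac{\mathrm{sn}\,2\beta}{\mathrm{sn}\,\beta},\qquad \frac{\mu_2}{\mu_1}=\frac{\mathrm{dn}\,2\beta}{\mathrm{dn}\,\beta}.
$$

(ii) The second has $f_1$ of the same form, and
$$
f_2=\sqrt{\frac{m(C_0-1)}{\mu_2}}\;\frac{\mathrm{cn}\,\beta\;\mathrm{sn}\,\xi\,\mathrm{cn}\,\xi}{\Delta_1},
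$$
provided
$$
C_0=\frac{\mathrm{dn}^2\beta}{\mathrm{dn}^22\beta},\qquad \frac{\nu_1}{\mu_1}=C_0\frac{\mathrm{sn}\,2\beta}{\mathrm{sn}\,\beta},\qquad \frac{\mu_2}{\mu_1}=\frac{\mathrm{cn}\,2\beta}{\mathrm{cn}\,\beta}.
$$

In both cases $c_n=C_0\Delta_2/\Delta_1$. This follows from
$$
\mathrm{cn}^2\xi+\mathrm{dn}^2\beta\,\mathrm{sn}^2\xi=\mathrm{dn}^2\xi+m\,\mathrm{cn}^2\beta\,\mathrm{sn}^2\xi=\Delta_1 .
$$
Each field is a multiple of $H(\xi+\beta)-H(\xi-\beta)$, with $H$ one of sn, cn, dn. The sum over the two neighbours is then the same multiple of $H(\xi+2\beta)-H(\xi-2\beta)$, and the addition formulas give (2). Differences of this kind occur as "superposed" solutions of continuum models in [16].

It was argued in [1] that this model has no Lamé polynomial solutions of order two. The solutions above show that order two is attained once the Lamé polynomials are divided by $\Delta_1$, a factor that tends to $1$ in the continuum limit.

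**Coupled discrete $\phi^4$ model**

Take the static $\phi^4$ model of [1] with equal quartic couplings $g$ and lattice spacing $h_0$:
$$
\frac{\phi_{j,n+1}+\phi_{j,n-1}-2\phi_{j,n}}{h_0^2}=2\alpha_j\phi_{j,n}+g\Big(\sum_r\phi_{r,n}^2\Big)(\phi_{j,n+1}+\phi_{j,n-1}).
$$
This is Eq. (2) with $\mu_j=-gh_0^2$ and $\Lambda_j=2+2h_0^2\alpha_j$. So (6) is a real solution of order $\ell$ for either sign of $g$, provided $\alpha_j=(\Lambda_j-2)/2h_0^2$. The higher-order solutions of [1,3] require $\Lambda_j=0$ instead.

## 6. Summary

We have shown that $\ell$ coupled lattice fields support Lamé solutions of order $\ell$ with strictly positive coupling between sites. In the focusing AL model they move, and no smallness of the amplitude, the velocity or the lattice step is needed within the range $0<\beta<K/\ell$. The standing solutions also solve the saturated DNLS and $\phi^4$ models, and $\ell$ is the least number of fields that can produce their profile.

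The proofs of Lemmas 1, 4 and 5 do not use the equal spacing of the arcs. One may take radii $e^{d_jb}$ and $U_j=n_j\eta$, with distinct positive integers $d_j$, positive integers $n_j$ and $2\eta\sum n_j<1$. This gives moving elliptic solutions whose $\tau$ has $\sum d_jn_j$ zeros per cell. In particular, the two-field focusing AL model of [1] has infinitely many such families.

Several questions remain. The endpoints of the arcs come from an existence theorem, and we have no closed formula for them. Moving solutions have been obtained only for $\mu_j>0$. The method does not cover the $\phi^6$ model, or the Salerno model away from its AL point. Stability has not been addressed.
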